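\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\mk}{\Bbbk}
\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mP}{\mathbb P}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\lGIT}{\backslash\!\backslash}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lem]{Remark}

\title[Quotients by arbitrary symmetric subgroups]{The quotient of a complete symmetric variety by an arbitrary symmetric subgroup}
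\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\mk$ of characteristic other than $2$. Let $H$ and $K$ be symmetric subgroups of $G$, attached to involutions $\sigma$ and $\theta$, and let $Y$ be a normal projective equivariant completion of $G/H$. This paper determines all the GIT quotients $K\lGIT_\calL Y$.

For a single involution, Richardson \cite{Rich} identified $H\lGIT G/H$ with the quotient of a torus by the restricted Weyl group $\tilde W$. De Concini, Kannan and Maffei \cite[Theorem 4.1]{DKM} extended this to $Y$: if $Y_S$ is the closure of that torus, the inclusion $Y_S\subset Y$ induces an isomorphism $\tilde W\backslash Y_S\simeq K\lGIT_\calL Y$. They take $G$ semisimple and simply connected and $G^\sigma\subset K\subset H$. They also assume that the ample bundle $\calL$ is trivial on $G/G^\sigma$ and that its linearization comes from $G$. Crowley, Gong and Simpson \cite{CGS} later showed that the quotient of a projective toric variety by a reflection group of its polytope is again toric.

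For two commuting involutions, the affine quotient $K\lGIT G/H$ was computed by Helminck and Schwarz \cite{HS}. For Lie groups, the double cosets of an arbitrary pair of involutions were described by Matsuki \cite{Mat} and Miebach \cite{Mie}. Twisted conjugation is treated in \cite{Moh,SprT}. In the complete case, He and Starr \cite{HeS} studied conjugation on the wonderful compactification of an adjoint group. They also studied its twist by a diagram automorphism, for line bundles stable under that automorphism.

Here the two involutions are unrelated, and the ample bundle and its $K$ linearization are arbitrary. We attach to $K$ and $H$ a torus $A$ with a reflection group $\calW$. Our main result (Theorem \ref{teo:main}) is that every nonempty quotient has the form
$$K\lGIT_\calL Y\simeq \calW\backslash Z_\calQ ,$$
where $Z_\calQ$ is the toric variety of an explicit polytope $\calQ$. The isomorphism divides a section by a power of one fixed function and then restricts it to a maximal torus. We also find exactly when no division is needed, so that the isomorphism comes from an inclusion as in \cite{DKM}. Along the way we obtain Richardson's theorem for any two involutions (Proposition \ref{prp:Rich}).

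Our second result (Theorem \ref{teo:toric}) is that $K\lGIT_\calL Y$ is itself toric, and that its polytope is the intersection of the moment polytope of $Y$ with a polyhedron attached to $K$. In characteristic zero this holds well beyond symmetric varieties. For instance it holds for every reductive spherical subgroup $H$ acting on any completion of $G/H$. It fails for general pairs of reductive spherical subgroups, even when $H$ is symmetric (Proposition \ref{prp:no}). We end with a description of the semistable points, valid for completions which need not be smooth or toroidal (Proposition \ref{prp:ss}).

The filtration of $\mk[G]$ used by Popov \cite{Pop} and Grosshans \cite{Gr} leads to a toric degeneration of the quotient. The point is to show that the degeneration is trivial. We do so by building a multiplicative basis of invariant sections. Bases of this kind appear, in their respective settings, in \cite[Proposition 4.3]{DKM} and in \cite{CGS}. For one involution over $\mathbb C$, the division mentioned above is familiar from spherical functions with a character \cite[Part I, Chapter 5]{HeSc}. We do not treat characteristic $2$, nonsymmetric subgroups in positive characteristic, or the classification of closed orbits.

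\section{Preliminaries}

Passing to a central cover, we assume $G=G'\times C$, with $G'$ semisimple and simply connected and $C$ a torus. Subgroups are closed subgroup schemes, and $\Lambda_H$ denotes the character group of $H$, written additively. We identify $\Lambda_G$ with $\Lambda_C$.

Fix opposite Borel subgroups $B$, $B^-$ with common maximal torus $T$, and put $T_H=T\cap H$. Let $\Lambda=\Lambda_T$, let $\Lambda^+$ be the dominant weights, $\Delta$ the simple roots, $\omega_\alpha$ the fundamental weights of $G'$, and $W$ the Weyl group. For $I\subset\Delta$, let $w_I$ be the longest element of the subgroup of $W$ generated by the reflections in $I$. Put $\lambda^*=-w_\Delta\lambda$. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a nonnegative rational combination of simple roots.

For $\lambda\in\Lambda^+$, let $\nabla(\lambda)$ be the dual Weyl module of highest weight $\lambda$. It is the space of sections of a line bundle on $\calB=G/B^-$. Let $P_\alpha\supset B^-$ be the minimal parabolic subgroup attached to $\alpha\in\Delta$. This bundle has degree $\langle\lambda,\alpha^\vee\rangle$ on the line $\mP_\alpha=P_\alpha/B^-$.

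\subsection{Symmetric subgroups}
Let $\sigma$ be an involution of $G'$, extended by the identity on $C$. The group $H^o=(G')^\sigma$ is connected and reductive. Let $\bar H\subset G$ be the inverse image of the fixed subgroup of $\sigma$ in the adjoint group. A subgroup $H$ with $H^o\subset H\subset\bar H$ is called \emph{symmetric}. The quotient $H/H^o$ is diagonalizable. The image of $H$ in the adjoint group lies between a smooth group and its identity component, so it is smooth. Hence $H$ is the product of $H_\red$ and a central subgroup of $G$.

After conjugating $\sigma$ we may assume that $(B,T)$ is \emph{adapted} to it. This means that $T$ is $\sigma$ stable, that it contains a torus $S$ maximal among the tori inverted by $\sigma$, and that $\sigma$ either fixes a positive root or makes it negative. Let $\Delta_\sigma$ be the set of fixed simple roots. Then $BH$ and $B^-H$ are open. The centralizer of $S$ is the Levi subgroup attached to $\Delta_\sigma$, and its derived group lies in $H^o$. On the span of the roots
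\begin{equation}\label{eq:satake}
\sigma=-w_{\Delta_\sigma}\tau_\sigma ,
\end{equation}
where $\tau_\sigma$ is a diagram automorphism which preserves $\Delta_\sigma$ and has square one. For these facts see \cite{DP,DS,Spr}. We also use the following results.

\begin{teo}\label{teo:known}
Let $H$ be symmetric and let $(B,T)$ be adapted to $\sigma$.
\begin{enumerate}[\indent i)]
\item \textup{(\cite{Vust}, \cite[\S2]{DKM})} We have $H=H^oT_H$. For $\lambda\in\Lambda^+$, each of $\nabla(\lambda)^H$ and $\nabla(\lambda^*)^H$ is nonzero exactly when $\lambda$ is trivial on $T_H$.
\item \textup{(\cite[\S4]{Rich})} The nonzero restrictions of roots to $S$ form a root system, and $N_{H^o}(S)$ induces its whole Weyl group.
\item \textup{(\cite{DP}, \cite[\S3]{DS})} The wonderful compactification of $G/\bar H$ has a $B$ stable open subset which meets every $G$ orbit and carries, for each $\alpha\in\Delta$, a regular $B$ eigenfunction of weight $\sigma\alpha-\alpha$.
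\item \textup{(\cite{vdK}, completing work of Donkin, Mathieu and Brundan)} The restriction of $\nabla(\lambda)$ to $H^o$ has a good filtration.
\end{enumerate}
\end{teo}

\subsection{Colours}
Let $H$ be symmetric or, in characteristic zero, any \emph{spherical} subgroup, that is, one with an open orbit in $\calB$. A \emph{colour} is a minimal nonzero effective $H_\red$ stable divisor on $\calB$. The colours form a finite set $\calD_H$. Let $d_\alpha(D)\geq0$ be the degree of $D$ on $\mP_\alpha$. We say that $\alpha$ \emph{moves} $D$ if $d_\alpha(D)>0$. Every colour is moved by some simple root.

Let $\Gamma_H$ be the monoid of pairs $(\lambda,\psi)\in\Lambda^+\times\Lambda_H$ such that $\nabla(\lambda)$ has an $H$ eigenvector of weight $\psi$. Because of the open orbit, this eigenvector is unique up to a scalar. Its divisor has the form $\sum a_DD$. Conversely, every effective divisor of this form comes from an eigenvector, and it determines $\lambda$ modulo $\Lambda_G$ through
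\begin{equation}\label{eq:deg}
\langle\lambda,\alpha^\vee\rangle=\sum_{D\in\calD_H}d_\alpha(D)\,a_D .
\end{equation}
So $(\lambda,\psi)\mapsto((a_D),\lambda|_C)$ is an isomorphism $\Gamma_H\simeq\mN^{\calD_H}\times\Lambda_C$. This is the well known freeness of the extended weight monoid; see \cite{PvP} and the references there. The $a_D$ extend to linear forms on the group $\mZ\Gamma_H$.

We call $H$ \emph{balanced} if, whenever a simple root $\alpha$ moves two colours $D$ and $D'$, the number $d_\alpha(D)a_D-d_\alpha(D')a_{D'}$ depends only on $\psi$.

\begin{lem}\label{lem:balanced}
Symmetric subgroups are balanced.
\end{lem}

\begin{proof}
Take $(B,T)$ adapted, so that $\mP_\alpha$ meets the open $H^o$ orbit of $\calB$. Suppose that $\alpha$ moves two distinct colours $D$ and $D'$. Each meets $\mP_\alpha$ in a nonempty finite set. The $H_\red$ orbit of any point of $\mP_\alpha$ dominates $G/P_\alpha$, so it has codimension at most one in $\calB$. Hence the two finite sets are disjoint. The identity component of $H^o\cap P_\alpha$ therefore fixes two points of $\mP_\alpha$. It also has an open orbit there, so it acts through a one dimensional torus. In particular each of $D$, $D'$ meets $\mP_\alpha$ in one point.

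The group $H^o\cap P_\alpha$ is the fixed group of $\sigma$ in the smooth group $G'\cap P_\alpha\cap\sigma P_\alpha$, so it is smooth. Let $x_\alpha$ be a root vector. If $\sigma\alpha\neq-\alpha$, then $x_\alpha+\sigma x_\alpha$ lies in its Lie algebra and has a nonzero nilpotent image in the Lie algebra of $\operatorname{Aut}\mP_\alpha$. This is impossible, so $\sigma\alpha=-\alpha$.

The subgroup $SL_2$ attached to $\alpha$ is thus $\sigma$ stable, and its fixed group is a one dimensional torus $T_\alpha\subset H^o$. Choose coordinates $u,u'$ on $\mP_\alpha$ vanishing on $D$ and $D'$. An eigenvector of weight $\psi$ restricts to a nonzero multiple of $u^i(u')^j$, with $i=d_\alpha(D)a_D$ and $j=d_\alpha(D')a_{D'}$. Since $u$ and $u'$ have opposite $T_\alpha$ weights, $\psi|_{T_\alpha}$ determines $i-j$.
\end{proof}

\subsection{Weights common to two subgroups}
We call a pair $(K,H)$ of spherical subgroups \emph{admissible} in each of the following cases:
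\begin{enumerate}[\indent a)]
\item $K$ and $H$ are symmetric;
\item $\operatorname{char}\mk=0$, and $K$ and $H$ are balanced;
\item $\operatorname{char}\mk=0$, one of the two contains the other, and the larger one is reductive.
\end{enumerate}
From now on $(K,H)$ is admissible. Consider the monoid
$$M=\{(\lambda,\chi,\psi)\,:\,(\lambda,\chi)\in\Gamma_K,\ (\lambda^*,\psi)\in\Gamma_H\}.$$
It contains $m_\zeta=(\zeta,\zeta|_K,-\zeta|_H)$ for every $\zeta\in\Lambda_G$. For fixed $\chi\in\Lambda_K$, $\psi\in\Lambda_H$ and for $n\geq0$, put
$$M_n=\{\lambda\,:\,(\lambda,n\chi,n\psi)\in M\}.$$
The monoid $M$ need not be free, already for a maximal torus of $SL_2$. The next lemma is a substitute for freeness along a ray of characters.

\begin{lem}\label{lem:free}
Suppose $M_n\neq\varnothing$ for some $n>0$. After replacing $(\chi,\psi)$ by a positive multiple, there are $m_0,\dots,m_r\in M$ such that, for all $n\geq0$ and $\lambda\in M_n$,
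$$(\lambda,n\chi,n\psi)=nm_0+c_1m_1+\dots+c_rm_r+m_\zeta .$$
Here $\zeta=\lambda|_C$, and the $c_j\in\mN$ are additive functions of $(n,\lambda)$.
\end{lem}

\begin{proof}
We may assume $M_1\neq\varnothing$. We choose all the $m_j$ trivial on $C$, so that only the divisors have to be compared.

\emph{Cases a) and b).} Both groups are balanced. Put $\calD=\calD_K\sqcup\calD_H$. By \eqref{eq:deg}, the divisors of elements of $M$ are the solutions in $\mN^\calD$ of
\begin{equation}\label{eq:match}
\sum_{D\in\calD_K}d_\alpha(D)a_D=\sum_{D\in\calD_H}d_{\alpha^*}(D)a_D\qquad(\alpha\in\Delta).
\end{equation}
Let $V\subset\mQ^\calD$ be defined by \eqref{eq:match} together with the equations $d_\alpha(D)a_D=d_\alpha(D')a_{D'}$, for colours $D,D'$ of the same group moved by the same $\alpha$. Let $x$ be the divisor of one element of $M_1$. As the groups are balanced, the divisors of elements of $M_n$ lie in $nx+V$.

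Join two colours if they occur in the same equation \eqref{eq:match}. Each equation of $V$ involves a single connected component of this graph. On $V$, the coordinates occurring in one equation \eqref{eq:match} either all vanish or are fixed positive multiples of one another. So $V$ has a basis $x_1,\dots,x_r$ of primitive vectors of $\mN^\calD$ with disjoint supports.

Subtract from $x$ the largest rational multiples of the $x_j$ which leave it nonnegative, and call the result $x_0$. It has a zero coordinate in the support of each $x_j$. Replacing $(\chi,\psi)$ and $x$ by a multiple, we make $x_0$ integral. Every point of $(nx+V)\cap\mN^\calD$ is then uniquely $nx_0+\sum c_jx_j$. The $c_j$ are nonnegative because of the zero coordinates, and integral because the $x_j$ are primitive. Each of $x_0,\dots,x_r$ satisfies \eqref{eq:match}, so it defines an element $m_j$ of $M$.

\emph{Case c).} The map $(\lambda,\chi,\psi)\mapsto(\lambda^*,\psi,\chi)$ exchanges the two groups, so we may assume $K\subset H$. As $H$ is reductive, $(\lambda^*,\psi)\in\Gamma_H$ if and only if $(\lambda,-\psi)\in\Gamma_H$. Modulo $\Lambda_G$, an element of $M$ is therefore a pair $(a,b)$ of linearly equivalent effective divisors on $\calB$, with $a$ stable under $K$ and $b$ stable under $H$.

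For $\lambda\in M_n$, the difference $a-b$ is the divisor of $n(0,\chi+\psi|_K)\in\mZ\Gamma_K$. So $a-b=ne$ for a fixed divisor $e$. Let $b_0$ be the least effective $H$ stable divisor with $b_0+e\geq0$. It exists because $M_1\neq\varnothing$, and $nb_0$ has the same property for $ne$. Hence
$$(a,b)=n(b_0+e,b_0)+\sum_{D\in\calD_H}c_D\,(D,D)$$
with unique $c_D\in\mN$.
\end{proof}

\section{Completions and their invariant sections}

\subsection{Filtration of the coordinate ring of $G$}
Let $G\times G$ act on $\mk[G]$ by $((g,h)f)(x)=f(g^{-1}xh)$. Write $\langle f\rangle$ for the span of the left translates of $f$. Weights of $T$ and $B$ always refer to the left action.

A subset of an ordered set is \emph{lower} if it contains everything below each of its elements. For a finite lower set $\pi\subset\Lambda^+$, let $\mk[G]_\pi$ be the space of $f$ such that the dominant weights of $\langle f\rangle$ lie in $\pi$. If $\lambda$ is maximal in $\pi$, there is an isomorphism of $G\times G$ modules \cite[II.4.20 and II.A]{Jan}
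\begin{equation}\label{eq:layer}
\mk[G]_\pi/\mk[G]_{\pi\smallsetminus\{\lambda\}}\simeq\nabla(\lambda)\otimes\nabla(\lambda^*).
\end{equation}
We say that $f$ has \emph{top weight} $\lambda$ if $\lambda$ is a weight of $\langle f\rangle$ and all weights of $\langle f\rangle$ are $\leq\lambda$.

By a \emph{valuation} we mean a $G$ invariant discrete valuation $v$ of $\mk(G/H)$ which is trivial on $\mk$. If $f$ is a right $H$ eigenfunction, then $g\mapsto v(gf/f)$ is a homomorphism $G(\mk)\to\mZ$. It vanishes, because $G(\mk)$ is generated by divisible groups. Therefore
\begin{equation}\label{eq:val}
v(f'/f)\geq0\quad\text{for all }f'\in\langle f\rangle .
\end{equation}

\begin{lem}\label{lem:cone}
Let $H$ be symmetric, and let $f\in\mk(G/H)$ be a $B$ eigenfunction of weight $\nu\leq0$. Then $v(f)\geq0$ for every valuation $v$.
\end{lem}

\begin{proof}
Take $(B,T)$ adapted. The weight $\nu$ is trivial on $T_H$, so $2\nu=\nu-\sigma\nu$. Hence a positive multiple of $\nu$ is a sum of weights $\sigma\alpha-\alpha$ with $\alpha\in\Delta$. Up to a scalar, a power of $f$ is then a product of the functions of Theorem \ref{teo:known} iii). The centre of $v$ on the wonderful compactification is $G$ stable, so it meets the open set where these functions are regular.
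\end{proof}

The $B$ eigenfunctions of weight $\lambda$ form a copy of $\nabla(\lambda^*)$ for the right action. So each $m=(\lambda,\chi,\psi)\in M$ gives a $B\times H$ eigenfunction $f_m$ of weight $(\lambda,\psi)$, unique up to a scalar. A \emph{lift} of $m$ is a $K\times H$ eigenfunction $\phi\in\mk[G]$ of weight $(\chi,\psi)$ and top weight $\lambda$, such that $v(\phi/f_m)=0$ for every valuation $v$.

\begin{lem}\label{lem:lift}
Every $m\in M$ has a lift. A product of lifts of $m$ and $m'$ is a lift of $m+m'$.
\end{lem}

\begin{proof}
In characteristic zero $\mk[G]=\bigoplus\nabla(\lambda)\otimes\nabla(\lambda^*)$. Take for $\phi$ the eigenvector in the summand indexed by $\lambda$. Then $\langle\phi\rangle=\langle f_m\rangle$, and \eqref{eq:val} applies in both directions.

In positive characteristic both groups are symmetric. By Theorem \ref{teo:known} iv) and Kempf vanishing, the twist of $\nabla(\mu)\otimes\nabla(\mu^*)$ by any character has no higher cohomology for $K^o\times H^o$. The same holds for $K\times H$, since the quotient group is diagonalizable. Apply \eqref{eq:layer} to $\pi=\{\mu\in\Lambda^+:\mu\leq\lambda\}$. By the vanishing of $H^1$, the eigenvector of weight $(\chi,\psi)$ in the top layer comes from an eigenfunction $\phi$, and $\phi$ has top weight $\lambda$. A vector of weight $\lambda$ in $\langle\phi\rangle$ is a multiple of $f_m$, so $v(f_m/\phi)\geq0$.

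For the opposite inequality, consider the graded $G$ algebra $\bigoplus_n\langle\phi\rangle^n$. It maps to $\mk(G/H)$ by $f\mapsto f/f_m^n$ in degree $n$. A $B$ eigenvector of degree $n$ has weight $\leq n\lambda$. By Lemma \ref{lem:cone} and \eqref{eq:val}, it and its translates map into the valuation ring of $v$. A commutative $G$ algebra is integral over the subalgebra generated by the translates of its $B$ eigenvectors \cite[Theorem 5]{Gr}. Hence $v(\phi/f_m)\geq0$.

Finally let $\phi,\phi'$ be lifts with top weights $\lambda,\lambda'$. For general $g\in G$, the components of $g\phi$ and $g\phi'$ of weights $\lambda$ and $\lambda'$ are both nonzero. Their product is the component of weight $\lambda+\lambda'$ of $g(\phi\phi')$. So $\phi\phi'$ has top weight $\lambda+\lambda'$. The condition on valuations is multiplicative.
\end{proof}

\subsection{Invariant sections of a line bundle}\label{ssec:sections}
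Let $Y$ be a \emph{completion} of $G/H$, that is, a normal projective $G$ variety containing $G/H$ as an open orbit. Let $y_0$ be its base point. Let $\calL$ be an ample $K$ linearized line bundle, and set
$$R_n=\Gamma(Y,\calL^n),\qquad K\lGIT_\calL Y=\Proj\bigoplus_{n\geq0}R_n^K .$$
For reductive $K$ this is the GIT quotient. It does not change when $\calL$ is replaced by a power.

Passing to a power, we choose a $G$ linearization of $\calL$. It identifies $R_n$ with a $G$ stable space of right $H$ eigenfunctions of weight $n\psi$ in $\mk[G]$, for some $\psi\in\Lambda_H$. Since $Y$ is complete, its restriction to $K$ differs from the given linearization by a character. So $R_n^K$ consists of the left $K$ eigenfunctions of weight $n\chi$ in $R_n$, for some $\chi\in\Lambda_K$. We use this pair $(\chi,\psi)$ to define $M_n$.

Let $F$ run through the $G$ stable prime divisors of $Y$. By normality, a right eigenfunction of weight $n\psi$ lies in $R_n$ if and only if, as a rational section of $\calL^n$, it has no pole along any $F$. For $\lambda\in M_n$ put $\ell_F(n,\lambda)=\ord_Ff_{(\lambda,n\chi,n\psi)}$, an additive function of $(n,\lambda)$. Define
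$$\Sigma_n=\{\lambda\in M_n\,:\,\ell_F(n,\lambda)\geq0\text{ for all }F\},\qquad\Sigma=\{(n,\lambda)\,:\,\lambda\in\Sigma_n\}.$$
The monoid $\Sigma$ is cut out of a lattice by the finitely many inequalities $n\geq0$, $a_D\geq0$ and $\ell_F\geq0$. Moreover $\Sigma_0=\{0\}$. So, if it is nonempty, $\calP=\bigcup_{n>0}\frac1n\Sigma_n$ is a polytope in $\Lambda_\mQ$, and $Z_\calP=\Proj\mk[\Sigma]$ is its normal toric variety. By definition $\calP=\calP_Y\cap\calP_K$, where
\begin{align*}
\calP_Y&=\{\lambda/n\,:\,n>0,\ R_n\text{ has a $B$ eigenvector of weight }\lambda\},\\
\calP_K&=\{\lambda/n\,:\,n>0,\ (\lambda,n\chi)\in\Gamma_K\}.
\end{align*}
Here $\calP_Y$ is the moment polytope of $Y$.

\begin{prp}\label{prp:basis}
For each $\lambda\in M_n$ choose a lift $\phi_\lambda$ of $(\lambda,n\chi,n\psi)$. The $\phi_\lambda$ form a basis of the $K\times H$ eigenfunctions of weight $(n\chi,n\psi)$ on $G$. Those with $\lambda\in\Sigma_n$ form a basis of $R_n^K$.
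\end{prp}

\begin{proof}
Linear independence follows from \eqref{eq:layer}, applied to a maximal $\lambda$ occurring in a relation. By the definition of a lift, $\ord_F\phi_\lambda=\ell_F(n,\lambda)$. So $\phi_\lambda\in R_n$ exactly when $\lambda\in\Sigma_n$.

Let $\phi\neq0$ be an eigenfunction of the given weight. Let $\pi$ be the least lower set with $\phi\in\mk[G]_\pi$, and let $\lambda$ be maximal in $\pi$. The image of $\phi$ in \eqref{eq:layer} is a nonzero eigenvector. So $\lambda\in M_n$, and subtracting a multiple of $\phi_\lambda$ makes $\pi$ smaller. Also $\lambda$ is a maximal weight of $\langle\phi\rangle$, so $\langle\phi\rangle$ contains $f_{(\lambda,n\chi,n\psi)}$. Thus $\lambda\in\Sigma_n$ whenever $\phi\in R_n$. Both claims follow by induction on the size of $\pi$.
\end{proof}

In particular the quotient is nonempty if and only if $\calP$ is. We assume this from now on.

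\section{The quotient}

Suppose first that $H$ and $K$ are symmetric, for involutions $\sigma$ and $\theta$. Conjugating $K$ or changing the base point does not affect the quotient. So we may take $(B,T)$ adapted to both involutions, which need not commute. Consider the torus
$$A=T_K\backslash T/T_H ,$$
whose character lattice $\Omega$ consists of the weights trivial on $T_K$ and $T_H$. Put $\Omega^+=\Omega\cap\Lambda^+$. We write $e^\mu$ for the function $t\mapsto\mu(t)^{-1}$, which has weight $\mu$. For $\Xi\subset\Omega$, let $\mk[\Xi]$ be the span of the $e^\mu$ with $\mu\in\Xi$.

Let $W_K,W_H\subset W$ be the subgroups of elements with a representative in $K$ and in $H$ respectively. Let $N$ be the inverse image of $W_K\cap W_H$ in $K\cap N_G(T)$. If $k\in N$ and $h\in H$ represent the same element of $W$, then $kty_0=(ktk^{-1})(kh^{-1})y_0$ for $t\in T$. So $N$ preserves $Ty_0=T/T_H$ and its closure $Y_T$. The finite group $N/T_K$ acts on $A$, and we denote by $\calW$ its image in the automorphism group of the variety $A$. An element $w\in\calW$ acts linearly on $\Omega$, and sends $e^\mu$ to a nonzero multiple of $e^{w\mu}$.

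We call the linearized bundle $\calL$ \emph{spherical} if some positive power has a $G$ linearization for which $\chi$ and $\psi$ are both trivial.

\begin{teo}\label{teo:main}
Let $H$ and $K$ be any two symmetric subgroups, $Y$ a completion of $G/H$, and $\calL$ an ample $K$ linearized line bundle with nonempty quotient.
\begin{enumerate}[\indent i)]
\item After replacing $\calL$ by a power, there are a weight $\lambda_0$ and a function $\delta\in\mk[G]$ with the following properties. The set $\calQ=\calW(\calP-\lambda_0)$ is a convex polytope in $\Omega_\mQ$, and $f\mapsto(f/\delta^n)|_T$ is an isomorphism
$$\bigoplus_{n\geq0}R_n^K\simeq\bigoplus_{n\geq0}\mk[n\calQ\cap\Omega]^\calW .$$
Hence $K\lGIT_\calL Y\simeq\calW\backslash Z_\calQ$, where $Z_\calQ$ is the toric variety of $\calQ$.
\item If $\calL$ is spherical, the inclusion $Y_T\subset Y$ induces an isomorphism $N\lGIT_\calL Y_T\simeq K\lGIT_\calL Y$.
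\item If $\calL$ is not spherical, some $N$ semistable point of $Y_T$ is not $K$ semistable in $Y$.
\end{enumerate}
\end{teo}

When $G$ is semisimple, $\theta=\sigma$ and $K\subset H$, we have $Y_T=Y_S$, and $N$ acts on it through $\tilde W$. In that case ii) is \cite[Theorem 4.1]{DKM}.

The second theorem concerns all admissible pairs.

\begin{teo}\label{teo:toric}
Let $(K,H)$ be admissible, $Y$ a completion of $G/H$, and $\calL$ an ample $K$ linearized line bundle with nonempty quotient. After replacing $\calL$ by a power, $\bigoplus R_n^K\simeq\mk[\Sigma]$ as graded algebras. Hence $K\lGIT_\calL Y$ is the toric variety of the polytope $\calP_Y\cap\calP_K$.
\end{teo}

In \S\S\ref{ssec:weyl}--\ref{ssec:wonderful} both groups are symmetric and $(B,T)$ is adapted to both.

\subsection{The Weyl group of two involutions}\label{ssec:weyl}
Let $\calJ$ be the set of orbits of the group $\langle\tau_\sigma,\tau_\theta\rangle$ in $\Delta$ which do not meet $\Delta_\sigma\cup\Delta_\theta$. Let $I$ be the union of the other orbits. For $J\in\calJ$ put $\omega_J=\sum_{\alpha\in J}\omega_\alpha$.

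By \eqref{eq:satake}, a rational weight $\mu$ of $G'$ satisfies $\sigma\mu=-\mu$ if and only if it is orthogonal to $\Delta_\sigma$ and fixed by $\tau_\sigma$. The same holds for $\theta$. Therefore $\Omega_\mQ$ is the direct sum of the lines $\mQ\omega_J$ and a subspace of $(\Lambda_G)_\mQ$. On $\Omega_\mQ$, the coroot $\alpha^\vee$ vanishes for $\alpha\in I$. For $\alpha\in J$ it equals the coefficient of $\omega_J$, which we denote by $h_J$. In particular $\Omega^+$ generates $\Omega$.

\begin{lem}\label{lem:weyl}
For $J\in\calJ$, the element $w_{I\cup J}$ lies in $W_K\cap W_H$. Its image $s_J\in\calW$ acts on $\Omega_\mQ$ as a reflection
$$s_J\mu=\mu-h_J(\mu)\beta_J ,$$
where $\beta_J$ is a nonzero sum of roots of $I\cup J$. Every element of $\Omega_\mQ$ is conjugate to a dominant one under the group generated by the $s_J$.
\end{lem}

\begin{proof}
Let $L$ be the derived group of the Levi subgroup attached to $I\cup J$. This set contains $\Delta_\sigma$ and is $\tau_\sigma$ stable, so $L$ is $\sigma$ stable by \eqref{eq:satake}. Let $S'$ be the largest subtorus of $T\cap L$ inverted by $\sigma$. The centralizer $Z_L(S')$ has simple roots $\Delta_\sigma$, and its derived group is fixed by $\sigma$. So $S'$ is maximal among the tori of $L$ inverted by $\sigma$.

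By Theorem \ref{teo:known} ii), some element of $L^\sigma$ normalizes $S'$ and makes all positive restricted roots negative. Multiply it by a suitable element of the derived group of $Z_L(S')$. We obtain an element of $L^\sigma$ which normalizes $T$ and carries $B\cap L$ to $B^-\cap L$. So $w_{I\cup J}\in W_H$, and in the same way $w_{I\cup J}\in W_K$.

The element $w_{I\cup J}$ fixes $\Lambda_G$ and the $\omega_{J'}$ with $J'\neq J$. This gives the formula, with $\beta_J=\omega_J-w_{I\cup J}\omega_J$. If $h_J(\mu)<0$ then $s_J\mu>\mu$, so a maximal element of an orbit is dominant.
\end{proof}

\subsection{Invariant functions on $G$}
The following argument is that of \cite[Lemma 4.7]{DKM}, applied to two subgroups.

\begin{lem}\label{lem:extreme}
Let $\phi$ be a $K\times H$ eigenfunction of top weight $\lambda$, and write $\phi|_T=\sum c_\mu e^\mu$. Then $c_\mu=0$ unless $\mu\leq\lambda$, and both $c_\lambda$ and $c_{w_\Delta\lambda}$ are nonzero.
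\end{lem}

\begin{proof}
The number $c_\mu$ is the value at $1$ of the component of $\phi$ of weight $\mu$. This gives the first claim. Since $B^-K$ is dense, $B^-\phi$ spans $\langle\phi\rangle$. The weight spaces of $\langle\phi\rangle$ other than that of $\lambda$ span a proper $B^-$ stable subspace. So the component of $\phi$ of weight $\lambda$ is nonzero. It is a $B\times H$ eigenfunction and $BH$ is dense, so it does not vanish at $1$. Exchanging $B$ and $B^-$ gives the claim for $w_\Delta\lambda$.
\end{proof}

By Theorem \ref{teo:known} i), $M_0=\Omega^+$. For $\mu\in\Omega^+$ choose a lift $\phi_\mu$ of $(\mu,0,0)$. The \emph{exponents} of a function $\sum c_\mu e^\mu$ are the $\mu$ with $c_\mu\neq0$.

\begin{prp}\label{prp:Rich}\hfill
\begin{enumerate}[\indent i)]
\item Let $\pi$ be a lower subset of $\Omega^+$. The functions $\phi_\mu|_T$ with $\mu\in\pi$ form a basis of the space of elements of $\mk[A]^\calW$ whose dominant exponents lie in $\pi$. In particular $\mk[G]^{K\times H}\simeq\mk[A]^\calW$.
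\item The group $\calW$ is generated by the $s_J$ and has a fixed point in $A$. With this point as origin, it is a reflection group of the torus $A$.
\end{enumerate}
\end{prp}

\begin{proof}
The function $\phi_\mu|_T$ lies in $\mk[A]^\calW$. By Lemma \ref{lem:extreme}, its greatest exponent is $\mu$. So these functions are independent, and for $\mu\in\pi$ they lie in the stated space.

Given a function in that space, remove a maximal dominant exponent $\mu$ by subtracting a multiple of $\phi_\mu|_T$, and repeat. Only finitely many dominant weights lie below a given one, so we reach an invariant with no dominant exponent. Its set of exponents is stable under the $s_J$, hence empty by Lemma \ref{lem:weyl}. This proves the first part of i), and the second follows from Proposition \ref{prp:basis}.

The argument shows that the subgroup generated by the $s_J$ has the same invariants in $\mk[A]$ as $\calW$. By Galois theory the two groups coincide.

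If $\mu\in\Omega^+$ and $h_J(\mu)=0$, the invariance of $\phi_\mu|_T$ gives $s_Je^\mu=e^\mu$. Such $\mu$ generate $\Omega\cap\ker h_J$. So the homomorphism $\mu\mapsto s_Je^\mu/e^\mu$ factors through $h_J(\Omega)=g_J\mZ$. The fixed locus of $s_J$ is therefore given by a single equation $e^{g_J\beta_J}=z_J$, with $z_J\in\mk^*$. The $\beta_J$ are normal to independent hyperplanes, so they are independent. Hence these equations have a common solution.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
We first determine the sets $M_n$.

\begin{lem}\label{lem:shift}
After replacing $(\chi,\psi)$ by a positive multiple, there is a weight $\lambda_0$ such that $M_n=n\lambda_0+\Omega^+$ for all $n\geq0$.
\end{lem}

\begin{proof}
We may assume that $M_1$ contains an element $\lambda_1$. Evaluating eigenvectors at $1$ shows that every $\lambda\in M_n$ agrees with $n\chi$ on $T_K$ and with $-n\psi$ on $T_H$. So $M_n\subset n\lambda_1+\Omega$.

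The monoid $M_0=\Omega^+$ generates $\Omega$, so for each colour $D$ of $K$ or $H$ the function $a_D$ extends from $M_0$ to a linear form on $\Omega$. For $\mu\in\Omega$, we have $n\lambda_1+\mu\in M_n$ if and only if $na_D(\lambda_1)+a_D(\mu)\geq0$ for all $D$. Here $a_D(\lambda_1)\geq0$ is the value of $a_D$ on $(\lambda_1,\chi,\psi)$.

By Lemma \ref{lem:balanced} and \eqref{eq:deg}, each $a_D$ is on $\Omega$ a positive multiple of a simple coroot. So it is zero or a positive multiple of some $h_J$, and by \eqref{eq:deg} every $h_J$ occurs. The inequalities thus reduce to $h_J(\mu)\geq-nq_J$, for certain rational numbers $q_J$. Pass to a multiple for which $\sum q_J\omega_J\in\Omega$, and put $\lambda_0=\lambda_1-\sum q_J\omega_J$.
\end{proof}

\emph{Proof of i).} Let $\delta$ be a lift of $(\lambda_0,\chi,\psi)$. By Lemma \ref{lem:lift}, $\delta^n\phi_\mu$ is a lift of $(n\lambda_0+\mu,n\chi,n\psi)$. Write
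$$\ell_F(n,n\lambda_0+\mu)=n\kappa_F+v_F(\mu),$$
where $v_F(\mu)$ is the order along $F$ of the $B$ eigenfunction of weight $\mu$ on $G/H$. By Proposition \ref{prp:basis}, the space $\delta^{-n}R_n^K$ has as a basis the $\phi_\mu$ with $\mu$ in
$$\pi_n=\{\mu\in\Omega^+\,:\,n\kappa_F+v_F(\mu)\geq0\text{ for all }F\}.$$
By Lemma \ref{lem:cone}, $v_F(\nu)\geq v_F(\mu)$ whenever $\nu\leq\mu$. So $\pi_n$ is a lower subset of $\Omega^+$. Now consider the convex $\calW$ stable polyhedron
$$\calQ=\{\mu\in\Omega_\mQ\,:\,\kappa_F+v_F(w\mu)\geq0\text{ for all }F\text{ and all }w\in\calW\}.$$
For dominant $\mu$ we have $w\mu\leq\mu$, so the inequalities with $w=1$ imply the others. Thus the dominant part of $\calQ$ is $\calP-\lambda_0$. By Lemma \ref{lem:weyl}, $\calQ=\calW(\calP-\lambda_0)$, and also $n\calQ\cap\Omega^+=\pi_n$. An invariant has all its exponents in $n\calQ$ if and only if its dominant exponents lie in $\pi_n$. Proposition \ref{prp:Rich} i) gives the isomorphism.

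\emph{Proof of ii).} We may assume $\chi=\psi=0$, and take $\lambda_0=0$ and $\delta=1$. Then $\Gamma(Y_T,\calL^n)$ is a $T$ stable subspace of $\mk[T/T_H]$, and its $N$ invariants lie in $\mk[A]^\calW$. By i), restriction embeds $R_n^K$ in $\Gamma(Y_T,\calL^n)^N$. To prove surjectivity for $n>0$, we must show that $\mu\in\Sigma_n$ whenever $\mu\in\Omega^+$ and $e^\mu\in\Gamma(Y_T,\calL^n)$.

Since $\calL$ is ample, $e^{d\mu}$ extends to a section of $\calL^{nd}$ on $Y$ for large $d$. So $d\mu$ is a weight of $R_{nd}$. Choose a maximal weight $\lambda\geq d\mu$ of $R_{nd}$, and a vector $f\in R_{nd}$ of that weight. Then $f_{(\mu,0,0)}^d/f$ is a $B$ eigenfunction of weight $d\mu-\lambda\leq0$. Lemma \ref{lem:cone} gives $d\,\ell_F(n,\mu)\geq\ord_Ff\geq0$ for every $F$, as required.

\emph{Proof of iii).} By i), some $K$ invariant section of positive degree is nonzero on $Y_T$. A nonzero $T$ weight component of its restriction is $T_K$ invariant and has no zero on $Ty_0$. The product of its translates under $N/T_K$ is $N$ invariant. So every point of $Ty_0$ is $N$ semistable.

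If $\lambda_0$ were a character of $G$, twisting the $G$ linearization by it would make $\chi$ and $\psi$ trivial. So $\lambda_0\neq w_\Delta\lambda_0$. By Lemma \ref{lem:extreme}, $\delta|_T$ has two distinct exponents. It is therefore not a unit, and it vanishes at some $t\in T$. All invariant sections of positive degree are divisible by $\delta$, so $ty_0$ is not $K$ semistable. \qed

\subsection{The wonderful compactification}\label{ssec:wonderful}

\begin{cor}
Let $G$ be semisimple, $Y$ the wonderful compactification of $G/\bar H$, and $K$ any symmetric subgroup. For every ample spherical $\calL$, the fan of $Z_\calQ$ is the fan of Weyl chambers of $\calW$. In particular $K\lGIT_\calL Y$ is the same for all such $\calL$.
\end{cor}

\begin{proof}
By \cite[\S3.1]{DKM}, $\calP_Y$ is the set of dominant rational $\mu\leq\lambda$ with $\sigma\mu=-\mu$. Here $\lambda$ is dominant, $\sigma\lambda=-\lambda$, and $\langle\lambda,\alpha^\vee\rangle>0$ for $\alpha\notin\Delta_\sigma$. So $\calP$ is the set of dominant $\mu\in\Omega_\mQ$ with $\mu\leq\lambda$.

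Write weights as $\mu=\sum\mu_\alpha\alpha$. For $\mu\in\Omega_\mQ$, the coefficient $\mu_\alpha$ has a constant value $\mu_J$ on each $J\in\calJ$. Up to positive factors, the $\mu_J$ are the coordinates of $\mu$ in the basis $(\beta_J)$. Define $\lambda'\in\Omega_\mQ$ by $\lambda'_J=\min_{\alpha\in J}\lambda_\alpha$.

For $\mu\in\Omega_\mQ$, the weight $\lambda-\mu$ pairs nonnegatively with the coroots of $I$. The inverse Cartan matrix of $I$ has nonnegative entries. So all coefficients of $\lambda-\mu$ are nonnegative as soon as those outside $I$ are. Hence $\mu\leq\lambda$ if and only if $\lambda'-\mu\in\sum\mQ_{\geq0}\beta_J$.

In particular $\lambda'\leq\lambda$, with equal coefficients at some $\alpha$ in each $J$. For this $\alpha$ we get $h_J(\lambda')\geq\langle\lambda,\alpha^\vee\rangle>0$. Thus $\calQ$ is the convex hull of the regular orbit $\calW\lambda'$.
\end{proof}

This covers conjugation twisted by any automorphism $\gamma$ of a semisimple group $G_1$, for every ample bundle. Indeed the graph of $\gamma$ is the fixed group of the involution $(g,g')\mapsto(\gamma^{-1}g',\gamma g)$ of $G_1\times G_1$.

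\subsection{Proof of Theorem \ref{teo:toric}}\label{ssec:toric}
Let $(K,H)$ be any admissible pair. Replace $\calL$ by a power for which Lemma \ref{lem:free} holds, and choose lifts $p_0,\dots,p_r$ of $m_0,\dots,m_r$. The function $e^\zeta:g\mapsto\zeta(g)^{-1}$ is a lift of $m_\zeta$. By Lemma \ref{lem:lift}, for $\lambda\in M_n$ the monomial
\begin{equation}\label{eq:monomial}
p^{(n,\lambda)}=p_0^n\,p_1^{c_1}\cdots p_r^{c_r}\,e^\zeta
\end{equation}
is a lift of $(\lambda,n\chi,n\psi)$. By Proposition \ref{prp:basis}, the monomials with $\lambda\in\Sigma_n$ form a basis of $R_n^K$. The exponents in \eqref{eq:monomial} are additive in $(n,\lambda)$, so this basis defines an isomorphism of graded algebras $\mk[\Sigma]\simeq\bigoplus R_n^K$. \qed

\medskip
One might hope that the theorem holds for any two reductive spherical subgroups. It does not.

\begin{prp}\label{prp:no}
In characteristic zero there are a semisimple group $G$, a symmetric subgroup $H$, a reductive spherical subgroup $K$, and a completion $Y$ of $G/H$ with an ample $G$ linearized $\calL$, such that $K\lGIT_\calL Y$ is not toric.
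\end{prp}

\begin{proof}
Let $G=SL_2^{12}$, with factors indexed by the incident pairs (vertex, edge) of a tetrahedron. Let $H\simeq SL_2^6$ be the product of the diagonals along the edges, and $K\simeq SL_2^4$ the product of the diagonals at the vertices. Then $H$ is symmetric, and $K$ is spherical because $SL_2$ has an open orbit in $(\mP^1)^3$.

We have $G/H\simeq SL_2^6$, with one factor for each edge. Use three factors of $K$ to make the three entries at one vertex equal to the identity. This identifies $U=\Spec\mk[G]^{K\times H}$ with the quotient of $SL_2^3$ by simultaneous conjugation.

The ring $\mk[U]$ is factorial, being the ring of invariants of a connected semisimple group in a factorial ring. By Luna's slice theorem \cite{Lu}, near the trivial triple $U$ is \'etale locally the quotient of $\mathfrak{sl}_2^3$. That quotient is the hypersurface $z^2=\det(x_{ij})$, with $(x_{ij})$ a symmetric $3\times3$ matrix, and it is singular at the origin. A normal toric variety is smooth at every point where it is factorial. So $U$ is not an open subset of a normal toric variety.

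Embed $G/H$ as a closed orbit in a module $V$. Let $Y$ be the normalization of its closure in $\mP(V\oplus\mk)$, and let $\calL$ be the pullback of $\mathcal O(1)$. Then $G/H$ is the nonvanishing locus of an invariant section. So $U$ is open in the normal variety $K\lGIT_\calL Y$.
\end{proof}

\section{Semistable points}

We keep the notation of \S\ref{ssec:toric}. Let $E_j\subset Y$ be the closure of the zero set of $p_j$ in $G/H$. The additive functions $c_j$ and $\ell_F$ define nonnegative affine functions on $\calP$. For $y\in Y$, let $\calP_y$ be the face of $\calP$, possibly empty, given by
$$c_j=0\ \text{ for all $j\geq1$ with }y\in E_j,\qquad\ell_F=0\ \text{ for all $F$ with }y\in F .$$
The next result plays the role of \cite[Proposition 5.5]{DKM} for an arbitrary completion and an arbitrary linearization.

\begin{prp}\label{prp:ss}
A point $y\in Y$ is semistable if and only if $y\notin E_0$ and $\calP_y\neq\varnothing$. In that case its image in $Z_\calP$ lies in the torus orbit attached to the face $\calP_y$.
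\end{prp}

\begin{proof}
Let $n>0$ and $\lambda\in\Sigma_n$. The zero set of the section \eqref{eq:monomial} has pure codimension one. So it is the union of $E_0$, of the $E_j$ with $c_j>0$, and of the $F$ with $\ell_F(n,\lambda)>0$. The section is therefore nonzero at $y$ exactly when $y\notin E_0$ and $\lambda/n\in\calP_y$. These sections span the invariants of positive degree, and they are the monomials of $\mk[\Sigma]$. Both claims follow.
\end{proof}

\begin{oss}
Even for $K=H$, the isomorphism type of the quotient depends on the linearization. Let $G=SL_2\times SL_2$ and let $K=H$ be a maximal torus. Let $Y$ be the blow up of $(\mP^1\times\mP^1)^2$ along the product of the two diagonals, with exceptional divisor $E$. The bundle $\calL=\mathcal O(2,2,2,2)(-E)$ is ample. In the coordinates given by the fundamental weights,
$$\calP=\{(x,y)\,:\,|\chi_1|\leq x\leq4,\ |\chi_2|\leq y\leq4,\ x+y\leq6\}.$$
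For $\chi=(0,0)$ this is a pentagon, and the quotient $\tilde W\backslash Y_S$ is $\mP^1\times\mP^1$ blown up at a point. For $\chi=(2,0)$ the quotient is $\mP^2$ blown up at a point. For $\chi=(2,2)$ it is $\mP^2$.
\end{oss}

\end{document}
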